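# Dense flat bands and Anderson localization in the amorphous kagomé model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the amorphous kagomé model of Dresselhaus *et al.*, a particle hops with phase $\phi$ on the line graph of a random Voronoi tessellation, so the only disorder is in the connectivity. Its flat band has been counted for two values of $\phi$, and Anderson localization has been observed numerically. We find the degeneracy at the flat band energy $E_{fl}=-2\cos3\phi$ for every $\phi\notin\frac{\pi}{3}\mathbb Z$ and every hourglass graph. We then show that on the Poisson–Voronoi graph further flat bands are dense in the whole spectrum, for every $\phi$. This rules out the Wegner estimate on which proofs of localization usually rest. Our main result is that localization holds nonetheless. For all rational $\phi/\pi$, with eight exceptions modulo $2\pi$, an interval around $E_{fl}$ lies in the spectrum and is pure point, with eigenfunctions that are compactly supported or decay exponentially.

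## I. Introduction

In an amorphous network of fixed coordination, every site has the same local Hamiltonian. Weaire and Thorpe showed that this local order can protect spectral gaps [1]. Whether the remaining disorder localizes waves has mainly been studied numerically [2,3].

Dresselhaus *et al.* [4] examined this question in a kagomé-like model drawn from photonics. They constructed compact states at $E_{fl}$, counted them for $\phi=0,\pi/2$, and asked what fixes the degeneracy in general. They also gave numerical evidence that flat bands coexist with Anderson-like localized states.

Multiscale proofs of localization [5,6] use a Wegner estimate, which says that a given energy is unlikely to be close to an eigenvalue of a large box. For discrete disorder this estimate comes from unique continuation, that is, from lower bounds on the tails of eigenfunctions. This approach has given localization for Bernoulli potentials in the continuum [7], on $\mathbb Z^2$ and $\mathbb Z^3$ [8,9], and recently on every $\mathbb Z^d$ [10]. Imbrie treated potentials with many values and noted that his method fails on the kagomé lattice [11]. We know of no proof of localization for a Voronoi graph with fixed coordination and no potential.

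Here we give such a proof for the model of Ref. [4], although unique continuation and the Wegner estimate both fail at a dense set of energies. Section II rewrites the model as a scattering network. Section III describes the flat bands, and Sec. IV states the localization theorem. The appendices contain the proofs.

## II. Model

Let $\Gamma$ be a trivalent graph on an oriented surface. Its edges are the *sites* of an hourglass graph, its nodes $\Delta$ are the primitive triangles, and its faces are the secondary polygons. Label the sites at each node counterclockwise and put $(R\psi)_i=\psi_{i+1}$. The Hamiltonian of Ref. [4] is

$$H=\sum_\Delta h_\Delta,\qquad h=e^{i\phi}R+e^{-i\phi}R^{-1}.\tag{1}$$

### A. Amorphous model

Let $\omega$ be a unit Poisson process in the plane, whose points we call *nuclei*, and let $\Gamma$ be its Voronoi graph. Nodes correspond to Delaunay triangles, and polygons to nuclei. We place each site at the midpoint of its edge. The *star* of a nucleus is the set of nodes on its cell. A *port* of a set of nodes is an edge with exactly one end in the set.

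### B. Scattering form

Assume $\kappa=\sin3\phi\ne0$. At each node put $g=h-E/2$ and $q=g\psi|_\Delta$. The equation $H\psi=E\psi$ says that the two values of $q$ at each site add to zero.

Each edge carries two oppositely directed *darts*. Give the darts entering $\Delta$ the amplitudes $\kappa\psi+iq$, and those leaving it $\kappa\psi-iq$. The eigenvalue equation now says that both ends of a dart $d$ assign it the same amplitude $u(d)$. Outgoing amplitudes are obtained from incoming ones by the unitary matrix

$$S(E)=(\kappa-ig)(\kappa+ig)^{-1}.\tag{2}$$

Conversely, $2\kappa\psi$ is the sum of $u$ over the two darts of a site. Thus $H\psi=E\psi$ is equivalent to $u=Uu$, where $U$ applies $S$ at every node, and the norms of $u$ and $\psi$ are comparable. We write $\operatorname{res}u=u-Uu$ for the residual.

At $E=E_{fl}$ we have $g\pm i\kappa=e^{i\phi}R+e^{-i\phi}R^{-1}+e^{\pm3i\phi}$. Since $R^3=1$, it follows that $g+i\kappa=e^{2i\phi}R^{-1}(g-i\kappa)$, and so

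$$S(E_{fl})=e^{i\theta}R^{-1},\qquad \theta=2\phi+\pi.\tag{3}$$

Every triangle is then a perfect circulator, and the network splits into one loop around each polygon. This decoupling is known for microwave circulator networks [12]. Equation (3) shows that the tight-binding model realizes it exactly at $E_{fl}$.

## III. Compactly localized flat band states

### A. Degeneracy at $E_{fl}$

Let $p$ be the order of $e^{i\theta}$, with $p=\infty$ if $\phi/\pi$ is irrational.

**Theorem 1.** *Let $\sin3\phi\neq0$. On any hourglass graph with finite polygons, each polygon whose length is divisible by $p$ carries one state of energy $E_{fl}$. These states are independent, and every solution of $H\psi=E_{fl}\psi$ is a superposition of them. On a finite graph, therefore,*

$$\dim\ker(H-E_{fl})=\#\{\text{polygons whose length is divisible by }p\}.$$

*If $p<\infty$ and all polygons have at most $n$ sides, no other eigenvalue lies within $c(\phi)/n$ of $E_{fl}$.*

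This answers the first question of Ref. [4] for $\sin3\phi\neq0$. In particular, loops around several polygons give no additional states.

On the Poisson–Voronoi graph the flat band holds a fraction $\frac13\sum_{p|n}P_n$ of all states, where $P_n$ is the probability that a cell has $n$ sides. For $\phi=11\pi/10$ we have $p=5$, and the known values of $P_n$ [13] give $0.089$. The sample in Ref. [4] gave $0.086$. For $\phi=\pi/6$ the formula gives about $0.11$, which exceeds the bound $1/16$ tabulated there.

### B. Flat bands at other energies

Call an energy a *flat band* if it almost surely has a positive density of eigenfunctions with disjoint finite supports.

**Theorem 2.** *For every $\phi$, flat bands are almost surely dense in the spectrum of the Poisson–Voronoi model.*

Flat bands are thus not confined to $E_{fl}$ or to special values of $\phi$. The ones we construct need very rare local patterns, so simulations would not see them. Dense flat bands are known in quantum percolation [14], and compact eigenfunctions have been built on Delone graphs [15] and, by symmetry, on fractals [16]. Here they come from icosahedral symmetry.

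## IV. Anderson localization

**Theorem 3.** *Let $\phi/\pi$ be rational, with $\phi$ neither a multiple of $\pi/3$ nor an odd multiple of $\pi/2$. There is an interval $I$ centered at $E_{fl}$ such that, almost surely:*

1. *$I$ is contained in the spectrum of $H$, and the spectrum in $I$ is pure point.*
2. *For algebraic $E\in I$, the eigenspace is spanned by compactly supported functions.*
3. *Every other eigenfunction with $E\in I$ satisfies $|\psi(s)|\le C_\psi e^{-c|E-E_{fl}|\,|s|}$, with $c=c(\phi)>0$.*

The theorem covers the phases $\pi/6$, $3\pi/8$, $4\pi/9$, $3\pi/4$ and $11\pi/10$ studied in Ref. [4].

Close to $E_{fl}$, only rare large polygons can resonate. We do not try to move their eigenvalues away from $E$, which by Theorem 2 can be impossible. We show instead that a resonance stops being visible from outside. As one moves outward from it, the number of outward-decaying solutions cannot increase. Adding a few nuclei where such a solution is large lowers this number, and with high probability it eventually reaches zero. An arithmetic bound then controls the enclosed region.

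The hierarchy of bad regions follows Ref. [5], and the final step follows Ref. [6]. The use of one influential location per annulus is due to Imbrie [11]. The arithmetic bound adapts Lück's determinant argument [17]. For other passages from fixed to variable energy, see Ref. [18].

## V. Conclusion

Connectivity disorder alone produces an interval of localized spectrum in the amorphous kagomé model, and flat bands are dense inside it. Several questions remain.

- How is the spectral weight in $I$ divided between compact and non-compact eigenfunctions? We expect non-compact ones to dominate away from $E_{fl}$, but we have not proved that they occur.
- Does localization extend to irrational $\phi/\pi$, to the eight excluded phases, and to the band tails studied numerically in Ref. [4]? Our interval is small and not explicit.
- Is there a delocalization transition outside $I$?

## Appendix A: Flat band calculations

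Below, $c$ and $C$ are positive constants that depend only on $\phi$.

### 1. Proof of Theorem 1

By Eq. (3), $U_0=U(E_{fl})$ is a direct sum over polygons. On an $n$-gon it is $e^{i\theta}$ times a cyclic shift of length $n$. This block has a fixed vector exactly when $e^{in\theta}=1$, and the vector is then unique. That proves the count. The gap follows from the next lemma.

**Lemma 1.** *Let $p<\infty$ and let $t=|E-E_{fl}|>0$ be small. If $u$ is finitely supported on the loops of polygons with at most $c/t$ sides, then $\|u\|\le(C/t)\|\operatorname{res}u\|$.*

*Proof.* Differentiating Eq. (2) gives $U=U_0[1+i(E-E_{fl})B+O(t^2)]$, where $B=\kappa/(\kappa^2+g^2)$ is definite. Let $n$ be the largest polygon length involved. Write $u=u_0+u_1$, with $u_0\in\ker(1-U_0)$ and $u_1$ orthogonal to this kernel.

On these loops the other eigenvalues of $U_0$ are at least $c/n$ from $1$. Hence
$$\|u_1\|\le Cn(\|\operatorname{res}u\|+t\|u\|).$$
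Pairing $\operatorname{res}u$ with $u_0$ and using the definiteness of $B$ gives
$$t\|u_0\|\le C(\|\operatorname{res}u\|+t\|u_1\|+t^2\|u\|).$$
Together these give $\|u\|\le C(t^{-1}+n)\|\operatorname{res}u\|+Cnt\|u\|$. The last term is absorbed when $nt\le c$. ∎

### 2. Proof of Theorem 2

Consider finitely many Delaunay triangles whose closed circumdiscs contain no further nuclei. They survive small displacements of their vertices. Such a pattern therefore has positive probability, and by independence it occurs with positive density.

Fix $E$ in the spectrum and $\epsilon>0$. Choose a finitely supported unit vector $\psi$ with $\|(H-E)\psi\|<\epsilon$, and a finite pattern that determines this calculation. Far from it, add an equilateral triangle of nuclei together with its centroid. A point displaced slightly from the centroid toward one of the three circumcenters lies in exactly one circumdisc. Call it $x_*$.

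On the sphere, take the vertices of a dodecahedron and its twelve face centers, which we call poles. By an orientation-preserving Möbius map, place a tiny copy of the pattern near a pole. Add its images under the icosahedral rotation group $A_5$, which gives 60 disjoint copies.

We check that a generic symmetric perturbation leaves no four points on an empty circle. The edges of the dodecahedron remain Delaunay edges, because their diametral caps are empty. So it suffices to consider one pentagon, in a stereographic chart centered at its pole. Suppose four points there stay cocircular under all perturbations.

- No movable orbit can contribute exactly one of them.
- Three points of one orbit, or two pairs from different orbits, force the circle to be centered at the pole. It is then not empty.
- The remaining case is a movable pair, the pole and a corner. Shrinking the pair toward the pole excludes it.

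We thus obtain an $A_5$-invariant Delaunay triangulation of the sphere, whose Hamiltonian commutes with $A_5$. The 60 copies of $\psi$ span the regular representation, and their errors have disjoint supports. Projecting onto the five-dimensional irreducible representation gives an eigenvalue $\lambda$ of multiplicity at least five with $|\lambda-E|<\epsilon$.

Let $\Delta_0$ be the triangle whose cap contains one copy of $x_*$. Some nonzero eigenvector for $\lambda$ vanishes on the three sites of $\Delta_0$, since this imposes only three conditions. Stereographic projection from $x_*$ turns all other triangles into a planar Delaunay pattern. Wherever that pattern occurs, the eigenvector extends by zero to an eigenfunction of $H$. So $\lambda$ is a flat band. ∎

### 3. The spectrum contains an interval around $E_{fl}$

Take nuclei at $(j,0)$ for $|j|\le n$, and at $(0,\pm L)$. Their Delaunay triangles form a piece of a ladder graph. Arbitrarily long pieces therefore occur, and the spectrum of $H$ contains that of the infinite ladder.

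By Eq. (3), the ladder has a Bloch solution at $E_{fl}$ that runs along one of its two unbounded faces. Its current is nonzero, and the current is the expectation of the momentum derivative of the Bloch Hamiltonian. Hence some analytic band crosses $E_{fl}$ with nonzero slope, and so covers an interval around it. ∎

## Appendix B: Proof of localization

Let $\phi$ be as in Theorem 3, so that $\kappa\neq0$ and $e^{i\theta}\ne1$. For a function $\chi$ on nodes, put $(\chi u)(d)=\chi(\mathrm{head}\,d)\,u(d)$. Then

$$\operatorname{res}(\chi u)(d)=\chi(\mathrm{tail}\,d)\operatorname{res}u(d)+[\chi(\mathrm{head}\,d)-\chi(\mathrm{tail}\,d)]\,u(d).\tag{B1}$$

### 1. Finite regions

Let $X$ be a finite set of nodes. A *solution in $X$* is a function on the darts touching $X$ whose residual vanishes on all darts with tail in $X$. Put $H_X=\sum_{\Delta\in X}h_\Delta$, and let $P$ project onto the ports. In terms of $\psi$, a solution obeys

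$$[H_X-E+(E/2-i\kappa)P]\psi=-iu_{\rm in},\qquad u_{\rm out}=2\kappa P\psi-u_{\rm in}.\tag{B2}$$

Let $\mathcal K_X$ be the span of the eigenvectors of $H_X$ that vanish on the ports. These are compactly supported eigenfunctions of $H$ with algebraic eigenvalues. Pairing them with Eq. (B2) shows that $\psi\perp\mathcal K_X$ whenever $E$ is transcendental.

**Lemma 2.** *(a) $u_{\rm out}=S_X(E)u_{\rm in}$, with $S_X$ unitary and continuous in $E$. (b) If $\psi\perp\mathcal K_X$ and $|E|\le4$, then $\|\psi\|\le e^{C|X|^2}\|u_{\rm in}\|$.*

*Proof.* (a) A null vector of the operator in Eq. (B2) has $P\psi=0$, as the imaginary part of its expectation value shows. The operator is therefore invertible on the reducing subspace $\mathcal K_X^\perp$ for all real $E$. Unitarity follows from flux conservation at each node.

(b) Let $n\le3|X|$ be the number of sites. The positive semidefinite matrix $G=\sum_{j<n}H_X^jPH_X^j$ has kernel $\mathcal K_X$. The product of its nonzero eigenvalues is a nonzero integer of the cyclotomic field $\mathbb Q(e^{i\phi})$. All its Galois conjugates are at most $e^{Cn^2}$ in modulus, and its norm is at least one in modulus. Since also $\|G\|\le C^n$, we get $G\ge e^{-Cn^2}$ on $\mathcal K_X^\perp$.

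Both $P\psi$ and $(H_X-E)\psi$ are bounded by $C\|u_{\rm in}\|$. Hence $\|PH_X^j\psi\|\le C^{j+1}\|u_{\rm in}\|$, and the claim follows. ∎

### 2. Local switches

Let $\nu$ be a nucleus with Delaunay neighbors $\nu_1,\dots,\nu_n$. Call $\nu$ *$\alpha$-separated* if $B(\nu,2\alpha)$ meets no closed circumdisc of a triangle not incident with $\nu$. Adding nuclei in $B(\nu,\alpha)$ then replaces the star by a new subgraph with the same $n$ ports, and changes nothing else. Write $\|u\|_\nu$ for the norm of $u$ on both darts of these ports.

**Lemma 3.** *(a) There are integers $k_i$ with the following property. For each $T\subset\{1,\dots,n\}$ there is a set $\Xi_T$, of positive measure, of tuples in $B(\nu,\alpha)$ whose insertion leaves $k_i+\mathbf 1_{i\in T}$ triangles at $\nu_i$ in the new subgraph.*

*(b) Suppose $n$ and the tuple sizes are at most $N$, and $E$ is close enough to $E_{fl}$, depending on $N$. Let $X$ be a finite region containing the star and both ends of its ports. Then for some $T$, after any tuple of $\Xi_T$ is inserted, every solution in $X$ satisfies $\|u\|_\nu\le C_N\|u_{\rm in}\|$.*

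*Proof.* (a) Each side of the cell subtends an angular sector at $\nu$. Put points on a tiny circle around $\nu$, with at least two in each sector and all angular gaps below $\pi$. Choose them so that the bisectors of consecutive points miss the corners of the cell.

The number of triangles at $\nu_i$ is two plus the number of bisectors in sector $i$. An extra point between two points of that sector raises this number by one and leaves the others fixed. These arrangements are stable under perturbation.

(b) Let $Q$ be the reflection matrix that the rest of $X$ presents to the star. By Lemma 2(a) it is a contraction. The amplitudes $v$ entering the new subgraph, whose scattering matrix is $S_T$, obey $\|(1-QS_T)v\|\le\|u_{\rm in}\|$.

At $E_{fl}$, Eq. (3) gives $S_T=\Pi\operatorname{diag}(z_i)$. Here $\Pi$ is a fixed permutation and $z_i=e^{i(k_i+\mathbf 1_{i\in T})\theta}$. The function $\det(1-Q\Pi\operatorname{diag}z)$ is affine in each $z_i$ and equals $1$ at $z=0$. Interpolating in each variable gives
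$$\max_T|\det(1-QS_T)|\ge(|1-e^{i\theta}|/2)^n.$$
All singular values of $1-QS_T$ are at most $2$, so for the best $T$ the smallest is bounded below. Only finitely many subgraphs occur, so by continuity the bound persists near $E_{fl}$. ∎

### 3. Regular regions

We separate the switches from the rest of the geometry by an auxiliary coloring. Color each nucleus red with probability $\eta$, and black otherwise. Put $D=20M$, with $M$ fixed below.

A *host* is a black nucleus with a red nucleus within distance $\alpha$. A host and these red nuclei form a *knot* if there are at most $N$ of them and no other host lies within $D$. Let $\omega^*$ be $\omega$ with the red nuclei of all knots removed.

Tile the plane with squares of side $M$. A square is *regular* if the following hold for $\omega^*$.

- Within distance $50M$ there are at most $N$ nuclei, all black, and every disc of radius $M$ centered there contains a nucleus.
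- Every nucleus within $10M$ is $\alpha$-separated and has sets $\Xi_T$ of measure at least $\epsilon$, consisting of tuples of at most $N$ points.

Regularity depends only on an $O(M)$ neighborhood. Choose $M$, $\alpha<1$, $N$ and $\epsilon$ in this order. For all small $\eta$, the probability of irregularity is then below any prescribed absolute constant. We take that constant small enough for the Peierls estimate below, and absorb $M,\alpha,N,\epsilon$ into $c$ and $C$. Let $F_0$ be the union of the irregular squares.

### 4. The multiscale construction

Fix $E$ with $t_0/2\le|E-E_{fl}|\le t_0$, where $t_0$ is small. Let $K=C/t_0$ be at least twice the constant in Lemma 1. Set
$$\eta=K^{-3},\quad b_0=\lceil K^{3N+5}\rceil,\quad b_{k+1}=b_k^{70},\quad \ell_k=b_k^{10},\quad J=200.$$

We define increasing sets $F_k$ and classify the points of $\mathbb Z^2$ as $k$-good or $k$-bad. At scale $k$ we use the following terms.

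- A point is *clear* if it is farther than $100M$ from $F_k$.
- An edge is *visible* if one of its points is farther than $50M$ from $F_k$. Visible edges have length at most $2M$ and bounded density. The norm on their darts is written $\|\cdot\|_k$.
- A *blob* is a component of $\Gamma$ after the visible edges are deleted.
- $G_k$ is the set of points farther than $1$ from every $k$-bad point.

**The initial scale.** A point $x$ is *$0$-good* if the following hold in $B(x,\ell_0/2)$.

- Every disc of radius $t_0^{-1/8}$ contains a nucleus of $\omega^*$.
- Every disc of radius $10t_0^{-1/8}$ contains at most $t_0^{-1/2}$ such nuclei.
- Every polygonal curve whose ends are $L$ apart has clear length at least $\mu(L-b_0/2)$, for a small constant $\mu>0$.

Poisson tail bounds control the first two conditions. For the third, call a square deep if all squares within $110M$ are regular. By the Peierls estimate for finite-range dependent percolation, every chain of $n$ distinct touching squares from a given square is at least half deep, except with probability $e^{-cn}$. Each deep square visited contributes clear length of order $M$. Hence
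$$\mathbb P(x\text{ is }0\text{-bad})\le C\ell_0^2\big(e^{-ct_0^{-1/4}}+e^{-cb_0}\big)\le\ell_0^{-300}.\tag{B3}$$

**The inductive step.** Put $\rho_k=8^{2J+1}\ell_k^6$ and
$$F_{k+1}=F_k\cup\bigcup_{y\ k\text{-bad}}B(y,\rho_k).$$
Let $y$ be $k$-bad and $r=8^i\ell_k^6$ with $0\le i\le2J$. The pair $(y,r)$ is *admissible* if the $k$-bad points in $B(y,8r)$ all lie in $B(y,r)$ and are covered by $J$ discs of radius $3\ell_k$.

For such a pair, let $\varrho(\Delta)$ be the distance from $y$ to the nearest node in the blob of $\Delta$. Put $w=b_k^2$. *Shell $j$* consists of the nodes with $jw\le\varrho<(j+1)w$. Let $a_j(u)$ be the norm of $u$ on the visible darts with head in shell $j$, and let $\mathcal S_j$ be the space of solutions in $\{\varrho<(j+1)w\}$. Define
$$n_j=\text{the number of positive eigenvalues of the form }a_j^2-a_{j+1}^2\text{ on }\mathcal S_{j+1}.$$
The pair is *healed* if $n_{j_*}=0$, where $j_*=\lfloor3r/w\rfloor$.

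Finally, $x$ is *$(k+1)$-good* if two conditions hold. The $k$-bad points in $B(x,\ell_{k+1}/2)$ are covered by $J$ discs of radius $3\ell_k$. Every admissible pair with $y\in B(x,\ell_{k+1}/4)$ is healed.

**Lemma 4.** *For every $k$:*

*(a) A polygonal curve in $G_k$ whose ends are $L$ apart has clear length at least $\frac\mu2(L-b_k)$.*

*(b) If $u$ is finitely supported in $G_k$ and $\operatorname{res}u$ is supported on visible darts, then $\|u\|_k\le K\|\operatorname{res}u\|$.*

*Proof.* (a) Suppose the bound $\mu'(L-b_k/2)$ holds for curves in $B(x,\ell_k/4)$ whenever $x$ is $k$-good. Cutting a curve into pieces of displacement $\ell_k/10$ gives the bound $\mu_k(L-b_k)$ throughout $G_k$, with $\mu_k=\mu'(1-5b_k/\ell_k)$.

Near a $(k+1)$-good point, enlarge the $J$ covering discs to radius $2\rho_k$. On first hitting one of them, skip to the curve's last visit to that disc. This leaves at most $J+1$ subcurves in $G_k$, of total displacement at least $L-4J\rho_k$. On them, $k$-clear points are $(k+1)$-clear. Their clear length is thus at least $\mu_k(L-b_{k+1}/2)$. This closes the induction, and $\mu_k\ge\mu/2$ for all $k$.

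By (a), a blob containing a node at depth $2b_k$ in $G_k$ stays within $b_k$ of that node. In the annulus of an admissible pair, $\varrho$ therefore changes by at most $3b_k$ across an edge. Let $\chi$ be a function of $\varrho$ that changes linearly between $0$ and $1$ in the middle third of a shell. It jumps only on visible darts of that shell, and by at most $9/b_k$. Put $\delta=9K/b_k$.

(b) For $k=0$, polygons in $G_0$ have at most $(N+1)t_0^{-1/2}$ sides, so Lemma 1 gives the constant $K_0=K/2$.

Assume (b) at scale $k$ with constant $K_k\le K$, and let $u$ satisfy the hypotheses at scale $k+1$. Each $k$-bad point $y$ within distance $1$ of the support has an admissible radius, because $J$ small discs meet at most $2J$ of the $2J+1$ annuli. Go through these points in order of decreasing $r$, keeping $y$ unless it lies in a disc $B(y',r')$ already kept. The kept discs cover all these points. By admissibility, the discs $B(y,4r)$ are disjoint.

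The function $u$ is a solution in each $B(y,4r)$, since these lie in $F_{k+1}$. The pairs are healed, so $a_{j_*}(u)\le a_{j_*+1}(u)$. Let $\chi$ rise from $0$ to $1$ in shell $j_*$ around each kept point. Then $\chi u$ is supported in $G_k$, and Eq. (B1) gives
$$\|\chi u\|_k\le K_k\|\operatorname{res}u\|+\delta\|\chi u\|_k.$$
Since $\chi=1$ on all $(k+1)$-visible darts, we may take $K_{k+1}=K_k/(1-9K/b_k)$. These constants stay below $K$. ∎

Part (a) also shows that the annulus of an admissible pair contains no large empty disc. The graph in $B(y,5r)$ is thus determined by the nuclei in $B(y,8r)$. By induction, whether $x$ is $k$-good depends only on the colored nuclei in $B(x,\ell_k)$.

### 5. Resonances heal with high probability

**Lemma 5.** *For fixed $k,y,r$, the probability that $(y,r)$ is admissible and not healed is at most $e^{-\ell_k}$.*

*Proof.* All shells used lie in the annulus $1.5r<|z-y|<4r$. Apply Lemma 4(b) with a cutoff that rises in shell $i$ and falls in shell $j$. For any $v$ whose residual in these shells is visible,

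$$\Big(\sum_{i<l<j}a_l(v)^2\Big)^{1/2}\le K\|\operatorname{res}v\|+\delta\,[a_i(v)+a_j(v)].\tag{B4}$$

**Step 1: $n_j$ is nonincreasing and at most $\ell_k^3$.** For solutions, Eq. (B4) gives $a_j\le\delta(a_{j-1}+a_{j+1})$. Hence
$$a_j>a_{j+1}\quad\Longrightarrow\quad a_{j-1}>3a_j.\tag{B5}$$
Restricting a maximal positive subspace now gives $n_j\le n_{j-1}$.

Suppose $u\in\mathcal S_{j+1}$ vanishes on all visible darts within $3\ell_k$ of the bad points. Set it to zero on the blobs that come within $\ell_k$ of those points. By Eq. (B1) this creates no residual. Cutting off in shell $j+1$ and using Lemma 4(b) gives $a_j\le\delta a_{j+1}$. So $n_j$ is at most the number of those darts, which is below $CJ\ell_k^2\le\ell_k^3$.

Put $m=b_k$, and take $j_0\ge2r/w$ with $j_1=j_0+3m\le j_*$. We will show that, given admissibility and the values $n_j$ for $j\le j_0$, with $n_{j_0}\ge1$,
$$\mathbb P(n_{j_1}<n_{j_0})\ge1/b_0.\tag{B6}$$
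There are at least $\ell_k^5$ successive trials of this kind, and $\ell_k^3$ successes suffice. A binomial tail bound then proves the lemma.

**Step 2: conditioning.** Let $W_0$ consist of the nuclei of $\omega^*$ that are farther than $60M$ from $F_k$ and at distance between $(j_0+m)w$ and $(j_0+2m)w$ from $y$. Remove from $\omega$ the red nuclei of the knots hosted in $W_0$, and call the result $\omega^\circ$. Let $W$ consist of the nuclei in $W_0$ farther than $D$ from the hosts of the remaining knots.

Adding or removing knots at $W$ does not change $\omega^*$, so it changes neither $F_0$ nor the $0$-bad points. Healing at a scale $i<k$ depends on the graph only inside $F_{i+1}\subset F_k$. By induction, the bad points and the sets $F_i$ are unchanged for all $i\le k$. Admissibility, $W$ and the $n_j$ with $j\le j_0$ are therefore functions of $\omega^\circ$.

We condition on $\omega^\circ$. The configuration $\omega$ then consists of $\omega^\circ$ and knots at nuclei of $W$ that are pairwise more than $D$ apart. By the Poisson property, a knot with $q$ red points has relative weight $\eta^q\,dx_1\cdots dx_q/q!$. This has two consequences.

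- A given $\nu\in W$ hosts a knot with probability at most $C\eta$.
- If no knot is hosted within $D$ of $\nu$, inserting a tuple from $\Xi_T$ multiplies the probability by at least $\epsilon\eta^N/N!$.

Let $A$ be the event $n_{j_1}=n_{j_0}$. We may assume it has positive conditional probability.

**Step 3: the decaying solutions.** Fix a subspace $\mathcal N\subset\mathcal S_{j_0+1}$ of codimension $n_{j_0}$ on which $a_{j_0}\le a_{j_0+1}$. Fix also $u_*\in\mathcal S_{j_0+1}\setminus\mathcal N$.

For $\omega\in A$, Eq. (B5) shows that a maximal positive subspace at index $j_1$ restricts to a complement of $\mathcal N$. So there is $u_\omega\in\mathcal S_{j_1+1}$ whose restriction lies in $u_*+\mathcal N$ and which has $a_{j_1}>a_{j_1+1}$. By Eq. (B5), its shell norms fall by a factor of at least $3$ per shell from $j_0$ to $j_1$.

Write $a_{\rm out}=a_{j_1+1}$, and let $\|\cdot\|_*$ be the norm on the visible darts of shells $j_0+1,\dots,j_1$. If $v$ restricts to an element of $\mathcal N$, then $a_{j_0}(v)\le\|v\|_*$, and Eq. (B4) gives
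$$\|v\|_*\le2K\|\operatorname{res}v\|+2\delta\,a_{\rm out}(v).\tag{B7}$$

In the graph of $\omega^\circ$, let $Y$ be the set of nodes reachable from $\{\varrho<(j_0+2)w\}$ without entering the star of a nucleus in $W$. By Lemma 4(a), any path crossing the middle third of the annulus containing $W_0$ has a clear point. The edge through that point borders a cell whose nucleus is in $W$. Hence $Y\subset\{\varrho<(j_0+2m)w\}$.

Each port of $Y$ is a port of a star of $W$ and is present in every $\omega$. Let $\|\cdot\|_\partial$ be the norm on these ports. Apply Eq. (B7) to $(1-\mathbf 1_Y)u_\omega$ and use the decay over the last $m$ shells. This gives $\|u_\omega\|_\partial>0$ and
$$a_{\rm out}(u_\omega)\le\tau\|u_\omega\|_\partial,\qquad\tau=2^{-m}.\tag{B8}$$

**Step 4: a profile that depends only on $\omega^\circ$.** To move a function between two graphs that differ at a star, keep its values on the ports and set it to zero inside. If the function was a solution, the new residual there has norm at most $\sqrt2\|u\|_\nu$. Write $\|u\|_\omega^2=\sum\|u\|_\nu^2$, summed over the nuclei of $W$ that host knots in $\omega$.

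Fix $\omega_1\in A$, and put $u_1=u_{\omega_1}$ and $\sigma=\|u_1\|_\partial+\|u_1\|_{\omega_1}>0$. Move $u_1$ to the graph of $\omega^\circ$. Its residual $f$ is visible and has norm at most $\sqrt2\sigma$.

Let $Z$ be the union of shells $j_0,\dots,j_1+1$. We solve $\operatorname{res}v=f$ in $Z$ with no incoming wave. The compression of $U$ to the interior darts of $Z$ is a contraction, so the equation is solvable if $f$ is orthogonal to its fixed vectors. These are compactly supported solutions. By Lemma 4(b) they vanish on visible darts, so the condition holds.

Put $\beta=\|\mathbf 1_Zv\|_k$. Flux conservation gives $\|v_{\rm out}\|^2\le2\beta\|f\|$, and Lemma 4(b) gives $\beta\le K(\|f\|+\|v_{\rm out}\|)$. Hence $\beta\le4K^2\|f\|\le6K^2\sigma$.

Define $u^\circ=u_1-v$, a solution in $Z$ for $\omega^\circ$, and put $\Sigma^2=\sum_{\nu\in W}\|u^\circ\|_\nu^2$. For $\omega\in A$, move $u^\circ$ to the graph of $\omega$ and set $v_\omega=u_\omega-u^\circ$. Since $u_\omega-u_1$ restricts to an element of $\mathcal N$,
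$$a_{j_0}(v_\omega)\le\|v_\omega\|_*+2\beta.$$
By Eq. (B8),
$$a_{\rm out}(v_\omega)\le\tau(\Sigma+\|v_\omega\|_*+\sigma)+\beta.$$
Equation (B4) now yields
$$\|v_\omega\|_*\le2K\|u^\circ\|_\omega+C\delta(K^2\sigma+\Sigma).$$
Take $\omega=\omega_1$ and use $\sigma\le2\Sigma+2\|v_{\omega_1}\|_*$. As $\delta K^3$ is small, this gives $\sigma\le CK\Sigma$. In particular $\Sigma>0$, and for all $\omega\in A$,
$$\|v_\omega\|_*\le2K\|u^\circ\|_\omega+\Sigma/100.\tag{B9}$$

Give $W$ the probability weights $\pi(\nu)=\|u^\circ\|_\nu^2/\Sigma^2$. Let $z(\omega)$ be the weight of the nuclei of $W$ that have a knot hosted within distance $D$. Its mean is at most $C\eta$. By Markov's inequality, $z\le(100K)^{-2}$ with probability at least $3/4$.

If this bound holds and $\omega\in A$, then $\|u^\circ\|_\omega\le\sqrt z\,\Sigma$, and Eq. (B9) gives $\|v_\omega\|_*\le0.03\,\Sigma$. Call $\nu$ *hot* if no knot is hosted within $D$ of it and
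$$\|u_\omega\|_\nu\ge\Sigma/(7\sqrt{|W|}).$$
The nuclei with $\pi(\nu)<1/(10|W|)$ have total weight at most $0.1$. Those away from knots with $\|v_\omega\|_\nu>\frac12\|u^\circ\|_\nu$ have weight at most $0.01$. So the hot nuclei have weight at least $1/2$.

**Step 5: a switch at a hot nucleus leaves $A$.** Let $\omega\in A$ and let $\nu$ be hot. Apply Lemma 3(b) with $X=\{\varrho<(j_1+2)w\}$, and insert a red tuple from the resulting $\Xi_T$. Call the new configuration $\omega'$, and suppose $\omega'\in A$.

Equations (B8) and (B9) bound both $a_{\rm out}(u_\omega)$ and $a_{\rm out}(u_{\omega'})$ by $CK\tau\Sigma$. The switch therefore ensures $\|u_{\omega'}\|_\nu\le CK\tau\Sigma$. Applying Eq. (B7) to $u_\omega-u_{\omega'}$ on the graph of $\omega$ gives
$$\|u_\omega\|_\nu\le CK^2\,2^{-b_k}\,\Sigma.$$
Since $|W|$ is polynomial in $b_k$, this contradicts hotness. Thus $\omega'\notin A$.

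The weights $\pi$ are fixed by the conditioning and add to one. Therefore
$$\mathbb P(A^c)\ge\sum_\nu\pi(\nu)\,\mathbb P(A^c,\ \nu\text{ hosts a knot})\ge\frac{\epsilon\eta^N}{N!}\cdot\frac12\Big(\mathbb P(A)-\frac14\Big).$$
It follows that $\mathbb P(A^c)\ge c\eta^N\ge1/b_0$, which is Eq. (B6). ∎

If $x$ is $(k+1)$-bad, then either some nearby admissible pair is not healed, or $B(x,\ell_{k+1}/2)$ contains $J+1$ points that are $k$-bad and pairwise more than $3\ell_k$ apart. The events that these points are bad are independent. Since $\ell_{k+1}=\ell_k^{70}$ and
$$(C\ell_k^{140}\ell_k^{-300})^{201}+C\ell_k^{140}e^{-\ell_k}\le\ell_{k+1}^{-300},$$
induction from Eq. (B3) gives
$$\mathbb P(x\text{ is }k\text{-bad})\le\ell_k^{-300}\quad\text{for all }k.\tag{B10}$$

### 6. Proof of Theorem 3

Let $\Lambda_x$ be the set of nodes in $B(x,\ell_k)$.

**Lemma 6.** *For fixed $E$ as above, the following holds with probability at least $1-\ell_k^{-297}$. Every solution $\psi$ in $\Lambda_x$ that is orthogonal to all $\mathcal K_X$ with $X\subset\Lambda_x$ satisfies*
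$$|\psi(s)|\le e^{-\gamma\ell_k}\|\psi\|\quad\text{for }|s-x|\le1,\qquad\gamma=ct_0.$$

*Proof.* By Eq. (B10) and Poisson tail bounds, we may assume that all lattice points in $B(x,\ell_k)$ are $k$-good and that $B(x,6b_k)$ holds at most $b_k^3$ nuclei. Let $X$ be the blob of an end of $s$. Then $|X|\le2b_k^3$.

Let $\zeta(\Delta)$ be the least number of visible edges on a path from $X$ to $\Delta$. By Lemma 4(a), its minimum $\zeta_0$ outside $B(x,\ell_k/2)$ is at least $c\ell_k$. Take the Combes–Thomas weight $\chi=(e^{-\zeta/2K}-e^{-\zeta_0/2K})_+$. Equation (B1) and Lemma 4(b) give
$$\|\chi u\|_k\le0.6\,\|\chi u\|_k+0.6\,e^{-\zeta_0/2K}\|u\|.$$
The wave entering $X$ is therefore at most $Ce^{-c\ell_k/K}\|\psi\|$. Lemma 2(b) amplifies it by at most $e^{Cb_k^6}$, and $b_k^6\ll\ell_k/K$. ∎

**Algebraic energies.** There are countably many, so we may fix one. For $E_{fl}$, use Theorem 1. Otherwise, let $\psi$ be an eigenfunction orthogonal to all compactly supported eigenfunctions. By the Borel–Cantelli lemma, the conclusion of Lemma 6 holds at every $x$ for all large $k$. So $\psi=0$, which proves part 2.

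**Transcendental energies.** Here the orthogonality in Lemma 6 is automatic. Let $\Pi_E$ project onto the solutions in $\Lambda_x$, and put
$$f_x(E)=\sum_{|s-x|\le1}\langle s|\Pi_E|s\rangle.$$
If $\mathsf A$ consists of the rows of $H-E$ at the interior sites, then $\Pi_E=1-\mathsf A^\dagger(\mathsf A\mathsf A^\dagger)^{-1}\mathsf A$ outside finitely many algebraic energies. So $f_x$ extends to a bounded rational function of real $E$, of degree at most twice the number of sites.

In the open range $t_0/2<|E-E_{fl}|<t_0$, let $\mathcal B_x=\{f_x>e^{-\gamma\ell_k}\}$. Replace $\mathcal B_x$ by the whole range if $B(x,2\ell_k)$ contains more than $\ell_k^3$ nuclei or an empty disc of radius $\ell_k/4$. Then $\mathcal B_x$ depends only on the nuclei in $B(x,2\ell_k)$, and it is a union of at most $C\ell_k^3$ open intervals.

For transcendental $E$, Lemma 6 gives $\mathbb P(E\in\mathcal B_x)\le2\ell_k^{-297}$. By Fatou's lemma, for any real $E$ the same bound holds for the probability that $\mathcal B_x$ contains some interval $(E,E+\epsilon')$.

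If $\mathcal B_x$ and $\mathcal B_{x'}$ intersect, one of them contains such an interval starting at a left endpoint of the other. For $|x-x'|\ge5\ell_k$ the two sets are independent, so
$$\mathbb P(\mathcal B_x\cap\mathcal B_{x'}\neq\emptyset)\le C\ell_k^{-294}.$$
By the Borel–Cantelli lemma, almost surely the following holds for every $x_0$ and all large $k$. The set $\mathcal B_{x_0}$ is disjoint from every $\mathcal B_x$ with $5\ell_k\le|x-x_0|\le20\ell_{k+1}$.

The number of sites in a disc grows polynomially with its radius. By the Shnol–Berezanskii theorem [19], spectrally almost every $E$ therefore has a nonzero, polynomially bounded solution $\psi$. Let $E$ be transcendental, and choose $x_0$ within distance $1$ of a site where $\psi\ne0$.

For all large $k$ we have $E\in\mathcal B_{x_0}$, so $E\notin\mathcal B_x$ for all $x$ in the annulus above. There,
$$|\psi(s)|\le e^{-\gamma\ell_k/3}\max_{|s'-s|\le2\ell_k}|\psi(s')|.$$
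For $10\ell_k\le|s-x_0|\le10\ell_{k+1}$, iterate this $\lfloor|s-x_0|/5\ell_k\rfloor$ times and use the polynomial bound. The result is $|\psi(s)|\le C_\psi e^{-c\gamma|s|}$.

Countably many such ranges cover a punctured neighborhood of $E_{fl}$. The algebraic energies are countable and carry no continuous spectrum. Together with Appendix A.3, this proves parts 1 and 3. ∎
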